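\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{no}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\step}[1]{\par\smallskip\noindent{\tt Step #1}.\quad}

\begin{document}
\title{Widths of embeddings of weighted Besov spaces:\\ arbitrary weights and limiting cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one explicit formula for the Gelfand and Kolmogorov numbers of compact embeddings of weighted Besov spaces. It holds, up to a power of $\log\log k$, for all indices in $[1,\infty]$ and all admissible weights, with a growth condition at one endpoint. For large classes of weights we obtain the exact order. In particular, for polynomial weights we find the power of $\log k$ in every limiting case, including the case $\alpha=\delta$ asked about by Zhang and Fang. The approximation numbers are determined in a large part of this range.
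\end{abstract}

\section{Introduction}
This paper deals with the widths of the compact embedding
\begin{equation}\label{bb}
B_{p_1,q_1}^{s_1}(\R^d,w)\hookrightarrow B_{p_2,q_2}^{s_2}(\R^d).
\end{equation}
Extending \cite{Sk,SV}, Zhang and Fang \cite{ZF} found their order for weights $w(x)\sim\varphi(|x|)$ whose growth indices $\beta_\varphi\le\alpha_\varphi$ avoid certain limiting values. These orders do not involve $q_1,q_2$. They asked what happens for slowly varying perturbations of the polynomial weight of limiting degree $\alpha=\delta$, with $\delta$ as in \eqref{par}.

For $\alpha=\delta$, results on approximation numbers, notably for Sobolev spaces, are in \cite{MO,Ha}, and entropy numbers are treated in \cite{KLSS}. Logarithmic weights were studied in \cite{GS}, and weights with a critical local singularity in \cite{Va}. On bounded domains the critical smoothness was treated by Malykhin \cite{Ma} for the Kolmogorov widths of $B^1_{1,q}$, and recently by Guo \cite{Guo} for the approximation numbers with all fine indices. One obstacle in the case $\alpha=\delta$ is that the widths of balls in mixed norms are only partly known; see Vasil'eva \cite{Va} and Malykhin and Ryutin \cite{MR17,MR25}.

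Our standing assumptions are
\begin{equation}\label{par}
1\le p_1,p_2,q_1,q_2\le\infty,\qquad \delta=s_1-s_2-d\Big(\frac1{p_1}-\frac1{p_2}\Big)>\frac d{p^*},\qquad \frac1{p^*}=\Big(\frac1{p_2}-\frac1{p_1}\Big)_+ .
\end{equation}

The main results are Theorems \ref{gn}, \ref{kn} and \ref{an}. They dispense with radial symmetry and with the restrictions that exclude limiting cases. Theorems \ref{poly}, \ref{polya} and \ref{pert} make them explicit, and mostly exact, in the limiting cases. The main tools are two matching estimates in mixed norms, Propositions \ref{low} and \ref{up}. What is left open is listed in Remark \ref{open}.

\begin{no}
All spaces are complex, and $1/p+1/p'=1$. We write $A\preceq B$ if $A\le CB$ with $C$ depending only on $d$, $w$ and the parameters in \eqref{par}, and $A\sim B$ if $A\preceq B\preceq A$. We write $x_k\approx y_k$ if, for some such $C$,
$$y_k\preceq x_k\preceq y_k(\log\log k)^C .$$
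Asymptotic statements refer to large $k$. A dyadic number is one of $1,2,4,\dots$. The non-increasing rearrangement of $z$ is $z^*$. Products and powers of sequences are taken coordinatewise.
\end{no}

\begin{definition}
For a bounded operator $T:X\to Y$, the approximation, Gelfand and Kolmogorov numbers are
$$a_k(T)=\inf_{{\rm rank}\,A<k}\|T-A\|,\quad c_k(T)=\inf_{{\rm codim}\,E<k}\|T|_E\|,\quad d_k(T)=\inf_{\dim F<k}\|T:X\to Y/F\|,$$
where $E\subset X$ and $F\subset Y$ are closed subspaces. For the embedding \eqref{bb} we write $a_k,c_k,d_k$.
\end{definition}

One has $a_k(T)\ge\max(c_k(T),d_k(T))$. In finite dimensions, $d_k(T)=c_k(T^*)$ and $a_k(T)=a_k(T^*)$.

Section 2 introduces the spaces and states the main results. Section 3 proves them in sequence spaces. Section 4 treats polynomial weights and their perturbations.

\section{Widths of weighted function spaces}
\subsection{Weighted function spaces}
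\begin{definition}
The class $\mathcal W_1$ of admissible weights consists of the smooth functions $w:\R^d\to(0,\infty)$ such that $w(x)\le Cw(y)(1+|x-y|)^C$ for some $C$, and every partial derivative of $w$ is $O(w)$. The space $B^s_{p,q}(\R^d,w)$ is normed by $\|fw\,|\,B^s_{p,q}(\R^d)\|$.
\end{definition}

We always assume that $w\in\mathcal W_1$ and that \eqref{bb} is compact. Under \eqref{par} this means that $(1/w(l))_{l\in\mathbb Z^d}$ is a null sequence in $\ell_{p^*}$. Its non-increasing rearrangement is denoted by $\tau=(\tau_i)_{i\ge1}$.

\subsection{Besov spaces and sequence spaces}
Let $X=\ell_{q_1}(\ell_{p_1})$ and $Y=\ell_{q_2}(\ell_{p_2})$. Their elements are $x=(x_j)_{j\ge0}$, and we call $x_j=(x_{j,i})_{i\ge1}$ the $j$th level of $x$. Put
$$\sigma_{j,i}=2^{-j\delta}\,\tau_{\lceil i2^{-jd}\rceil},\qquad D:X\to Y,\quad Dx=(\sigma_jx_j)_{j\ge0}.$$

\begin{prop}\label{red}
$a_k\sim a_k(D)$, $c_k\sim c_k(D)$ and $d_k\sim d_k(D)$.
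\end{prop}
\begin{proof}
By \cite{HT}, see also \cite[Section 2.2]{ZF}, sufficiently smooth Daubechies wavelets identify $B^s_{p,q}(\R^d,w)$ with the space $\ell_q(\ell_p)$ weighted by $2^{j(s+d/2-d/p)}w(2^{-j}l)$. The weight is equivalent to a constant on each unit cube. So \eqref{bb} is equivalent to a diagonal operator whose $j$th level contains each $2^{-j\delta}\tau_i$ between $2^{jd}$ and $2^{(j+1)d}$ times. This operator contains $D$, and after a shift of $j$ it is contained in $2^\delta D$.
\end{proof}

\subsection{Main assertions}
We distinguish the cases
$${\rm(R)}\quad p_1\ge\min(2,p_2),\qquad\qquad{\rm(K)}\quad p_1<\min(2,p_2).$$
In case (K) let $\theta=\min\big\{1,\frac{1/p_1-1/p_2}{1/p_1-1/2}\big\}$ and $r=p_1'/\theta$. For a positive non-increasing sequence $\sigma$ put
\begin{equation}\label{gam}
\gamma(\sigma,n)=\begin{cases}\|(\sigma_i)_{i\ge n}\|_{p^*}&\text{in case (R)},\\[2pt]
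n^{-\theta/2}\,\|(\sigma_i)_{n\le i<n+n^{p_1'/2}}\|_r&\text{in case (K)}.\end{cases}
\end{equation}
For $p_1=1$ the second line means $n^{-\theta/2}\sigma_n$. Let $\gamma_j(n)=\gamma(\sigma_j,n)$, and let $\gamma^*_M(n)$ be the $M$th largest of the numbers $\gamma_j(n)$, $j\ge0$. The fine indices enter through
$$\rho=\begin{cases}p_1&\text{if }p_1>\max(2,p_2),\\2&\text{otherwise},\end{cases}\qquad
\Delta=\frac1{q_1}-\frac1{q_2},\qquad\Gamma=\Big(\frac1{q_1}-\frac1\rho\Big)_+,$$
$$\eta=\min(\Delta,\Gamma),\qquad\nu=\rho'\Gamma\in[0,1].$$
Finally, with $M\in\N$ and $s$ real,
\begin{equation}\label{Phi}
\Phi(k)=\sup_{1\le s\le M}\ s^{-\eta}\,\gamma^*_M\big(\lceil kM^{\nu-1}s^{-\nu}\rceil\big).
\end{equation}

\begin{theorem}\label{gn}
Let $w\in\mathcal W_1$ and let \eqref{bb} be compact. If $1=p_1<p_2$, assume also that for some $\epsilon>0$
\begin{equation}\label{grow}
\tau_{ln}\preceq l^{-\epsilon}\tau_n,\qquad l,n\in\N.
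\end{equation}
\begin{enumerate}
\item[$(i)$] We have $c_k\approx\Phi(k)$.
\item[$(ii)$] If $\tau_n\preceq l^a\tau_{ln}$ for some $a<\delta/d$ and all $l,n\in\N$, then $c_k\sim\gamma(\tau,k)$.
\item[$(iii)$] Let $q_1=p_1$ and $q_2=p_2$, and exclude $1=p_1<p_2$. Then $c_k\sim\gamma(\sigma^*,k)$, where $\sigma^*$ is the rearrangement of the double sequence $(\sigma_{j,i})$.
\end{enumerate}
\end{theorem}

By the \emph{dual form} of a statement we mean the one obtained on replacing $(p_1,p_2,q_1,q_2)$ by $(p_2',p_1',q_2',q_1')$ in all its conditions and formulas, with $\delta$ and $w$ unchanged.

\begin{theorem}\label{kn}
The dual form of Theorem \ref{gn} holds for $d_k$.
\end{theorem}

\begin{theorem}\label{an}
Let $p_2\le p_1$ or $p_1'<p_2$. Then parts $(ii)$ and $(iii)$ of Theorem \ref{gn} hold for $a_k$. So does part $(i)$ if $\eta\le0$, in particular if $q_2\le q_1$. The dual form of this statement is true as well.
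\end{theorem}

\begin{re}
For the weights of \cite{ZF}, condition \eqref{grow} follows from $\beta_\varphi>0$, which is assumed in all main theorems there. The condition in $(ii)$ follows from $\alpha_\varphi<\delta$ alone, whatever the position of $[\beta_\varphi,\alpha_\varphi]$ relative to the other thresholds.
\end{re}

\section{Widths in sequence spaces}
\subsection{Preliminaries}
For an operator $V$ on $\ell_2^N$ let $\ell(V)=\E\|Vg\|$, where $g$ is a standard Gaussian vector. We use the following known facts.

\begin{lemma}\label{tools}
Let $U$ be an operator into $\ell_2^N$ and $V$ an operator on $\ell_2^N$.
\begin{enumerate}
\item[$(i)$] {\rm\cite{PT}} $c_k(U)\preceq k^{-1/2}\ell(U^*)$.
\item[$(ii)$] {\rm(From Chevet's inequality, see \cite[Section 4]{Guo}.)} If $U,V$ are real matrices acting between finite-dimensional mixed-norm spaces, then
$$a_k(VU)\preceq k^{-1/2}\big(\|V\|\ell(U^*)+\|U\|\ell(V)\big)+k^{-1}\ell(V)\ell(U^*).$$
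\item[$(iii)$] {\rm(Gaussian moments and concentration.)} Let $p<\infty$, and let $V$ be the direct sum of $V_1,\dots,V_M$, with values in $\ell_q^M(\ell_p)$. Then
$$\ell(V)\le C_pM^{1/q}\max_j\Big(\big\|\big(\textstyle\sum_l|V_je_l|^2\big)^{1/2}\big\|_p+\sqrt{\log M}\,\|V_j\|\Big).$$
\item[$(iv)$] {\rm\cite{Le}} Every finite-dimensional subspace of $\ell_p$, $2\le p<\infty$, has a basis $(f_l)$ which is orthonormal for the weight $F^{p-2}$, where $F=(\sum_l|f_l|^2)^{1/2}$.
\item[$(v)$] {\rm\cite{GG,Gl}} For $k\le N$ one has $c_k({\rm id}:\ell_1^N\to\ell_2^N)\preceq\sqrt{\log(eN/k)/k}$, and $a_k({\rm id}:\ell_p^N\to\ell_{p'}^N)\le C_pN^{1/p'}k^{-1/2}$ if $1<p\le2$.
\end{enumerate}
\end{lemma}

In case (K) with $p_1>1$, the number $\gamma(\sigma,n)$ is, up to a factor $2$, the $r$-mean of $\sigma$ over the window in \eqref{gam}. Hence in all cases $\gamma(\sigma,n')\preceq\gamma(\sigma,n)$ for $n'\ge n$. Moreover,
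\begin{equation}\label{dbl}
\tilde\sigma_{2^di}\succeq\sigma_i\ \text{ for all }i\quad\Longrightarrow\quad\gamma(\tilde\sigma,2^dn)\succeq\gamma(\sigma,n),
\end{equation}
because $i\mapsto2^di$ maps the window of $n$ into that of $2^dn$. Since $\sigma_{j+1,2^di}=2^{-\delta}\sigma_{j,i}$, we get
\begin{equation}\label{dbl2}
\gamma_M^*(2n)\sim\gamma_M^*(n),\qquad\Phi(2k)\sim\Phi(k).
\end{equation}

The next lemma concerns one level. Lemma \ref{tools}$(i)$ has been applied to diagonal operators before, see \cite{HPS}. The grouping in the linear case is that of \cite{Guo}.

\begin{lemma}\label{one}
Exclude $1=p_1<p_2$. Let $\sigma$ be positive and non-increasing, and let $T:\ell_{p_1}\to\ell_{p_2}$, $Tx=\sigma x$. Then $c_{2n}(T)\preceq\gamma(\sigma,n)$. If $p_2\le p_1$ or $p_1'<p_2$, then $a_{Cn}(T)\preceq\gamma(\sigma,n)$ for some $C\in\N$.
\end{lemma}
\begin{proof}
In case (R) it suffices to remove the first $n-1$ coordinates. In case (K) let $\gamma=\gamma(\sigma,n)$ and let $I$ be the window. To the right of $I$ we have $\sigma_i\le\gamma$, so only $I$ matters. The sequence $\omega=(\sigma/\gamma)^{1/\theta}1_I$ has $\|\omega\|_{p_1'}=\sqrt n$. By Lemma \ref{tools}$(i),(iii)$, $\|\omega x\|_2\preceq\|x\|_{p_1}$ on a subspace of codimension less than $n$. The first claim now follows from H\"older's inequality,
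\begin{equation}\label{hol}
\|\omega^\theta x\|_{p_2}\le\|x\|_{p_1}^{1-\theta}\|\omega x\|_2^\theta .
\end{equation}

If $p_1'<p_2$, then $\theta=1$. Fix a finite $u\in(p_1',p_2]$. Split $I\cap[2n,\infty)$ into a bounded number of sets $I\cap[N,N^{u/p_1'})$ with $2n\le N\le2n^{p_1'/2}$. On each of them apply Lemma \ref{tools}$(ii)$ with $k=n$, $Ux=\sigma x$ and $V={\rm id}$. We have
$$\|V\|=1,\quad\ell(V)\preceq N^{1/p_1'}\preceq\sqrt n,\quad\ell(U^*)\preceq\sqrt n\,\gamma,\quad\|U\|\preceq N^{-1/p_1'}\sqrt n\,\gamma,$$
so the error is $O(\gamma)$.
\end{proof}

\subsection{Estimates from below}
We first construct a random test vector on one level.

\begin{lemma}\label{test}
Let $\rho=2$. Put $\gamma=\gamma(\sigma,n)$ in case {\rm(K)} and $\gamma=n^{1/p^*}\sigma_n$ in case {\rm(R)}. There are a finite set $I\subset\N$, a Hilbert norm $|x|=(\sum_{i\in I}|x_i|^2/v_i)^{1/2}$ on $\mathbb C^I$, and a random vector $\xi\in\R^I$ whose law is invariant under changes of signs, such that
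$$\|x\|_{p_1}\preceq|x|,\qquad\E\|\xi\|_{p_1}^2\preceq1,\qquad\E\xi_i^2\le v_i/n,\qquad\E\|\sigma\xi1_{I\setminus S}\|_{p_2}\succeq\gamma\ \text{ if }\#S\le n/4 .$$
\end{lemma}
\begin{proof}
Write $p=p_1$. In case (R) let $I=\{1,\dots,n\}$. If $p_2\le p\le2$, take $v_i=n^{1-2/p}$ and independent $\xi_i=\pm n^{-1/p}$. If $2\le p\le p_2$, take $v_i=1$ and $\xi=\pm e_i$ with $i$ uniform in $I$.

In case (K) we choose $I$ and $\pi_i\le1/n$ such that
$$\tfrac12\le\sum_{i\in I}\pi_i\le2,\qquad\tfrac12\le\omega_i:=\sqrt n\,\pi_i^{1/p'}\le(\sigma_i/\gamma)^{1/\theta}.$$
For $p=1$ take $I=\{1,\dots,n\}$ and $\pi_i=1/n$. For $p>1$ take $\pi_i=\min\{1/n,\,n^{-p'/2}(\sigma_i/\gamma)^r\}$ for $1\le i<n+n^{p'/2}$. Their sum is at most $2$. It is at least $1$, since either $\pi_1=\dots=\pi_n=1/n$ or the window contributes exactly $1$. Now discard the $i$ with $\pi_i<n^{-p'/2}/4$, which costs at most $1/2$.

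Put $v_i=\pi_i^{2/p-1}=n\pi_i/\omega_i^2$. H\"older's inequality gives $\|x\|_p\preceq|x|$. Note also that $\sum_{I\setminus S}\pi_i\ge1/4$.

If $p_2\ge2$, let $\xi=\pm e_i/\omega_i$ with probability $\pi_i/2$, and $\xi=0$ with the remaining probability. As $\theta=1$, all claims follow.

If $p_2<2$, let the $\xi_i$ be independent, equal to $\pm\omega_i^{-2/(2-p)}$ with probability $(n\pi_i)^{p/(2-p)}$ and to $0$ otherwise. Then
$$|\xi_i|\preceq1,\qquad\E|\xi_i|^p=\pi_i,\qquad\E\xi_i^2=v_i/n,\qquad|\sigma_i\xi_i|^{p_2}\ge\gamma^{p_2}|\xi_i|^p .$$
So $\sum_I|\xi_i|^p$ has a bounded second moment, and $\sum_{I\setminus S}|\xi_i|^p$ has mean at least $1/4$. The Paley--Zygmund inequality finishes the proof.
\end{proof}

In the following proof, Step 1 is an averaging argument in the tradition of Gluskin. The reweighting in Step 2 is akin to \cite{Le,CLM}. The counting in Step 3 comes from discrepancy theory \cite{Gi}. The conclusion of Step 4 extends the theorem of \cite{MR17} on products of octahedra.

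\begin{prop}\label{low}
Let $1\le s\le M$ and $\beta=(s/M)^\nu$. Suppose that $\gamma_j(n)\ge\gamma$ for $M$ levels $j$. If $E\subset X$ has codimension $k\le\beta nM/80$, then $\|D|_E\|\succeq s^{-\eta}\gamma$. Here the $\sigma_j$ may be any positive non-increasing sequences for which $D$ is bounded.
\end{prop}
\begin{proof}
We keep only these $M$ levels. In case (R) we may assume that each of them consists of $n$ entries equal to $\gamma(4n)^{-1/p^*}$. This is clear if $\sigma_{j,n}$ is at least that number. Otherwise $p^*<\infty$, and $[n,\infty)$ contains $n$ disjoint intervals on each of which $\sum_i\sigma_{j,i}^{p^*}$ lies between $\gamma^{p^*}/(4n)$ and $\gamma^{p^*}/(2n)$. We then replace the unit vectors by normalized extremal vectors for H\"older's inequality on these intervals.

In Steps 1--3 we assume $q_1\le\rho$ and prove
\begin{equation}\label{claim}
\|D|_E\|\succeq\gamma\,s^{-\Gamma}t^{1/q_2-1/\rho},\qquad t=1,\dots,\lceil s/2\rceil .
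\end{equation}
The two extreme values of $t$ give $\gamma s^{-\Gamma}$ and $\gamma s^{-\Delta}$, as required. We shall use that
\begin{equation}\label{rel}
t/M\le\beta\le1,\qquad t^{1/q_1}\le s^\Gamma t^{1/\rho},\qquad M^\Gamma\beta^{1/\rho'}=s^\Gamma .
\end{equation}

\step1 The case $\rho=2$. Apply Lemma \ref{test} on each level and form the Hilbert sum $\mathcal H$ of the resulting spaces. Let $Q$ be the orthogonal projection of $\mathcal H$ with kernel $E\cap\mathcal H$. Its diagonal entries lie in $[0,1]$ and have sum at most $k$. So there are $t$ levels on each of which their sum is at most $2k/M\le\beta n/40$. On each such level at most $n/4$ diagonal entries exceed $1/2$.

Let $\xi$ consist of independent test vectors on these $t$ levels, and put $x=\xi-Q\xi\in E$. Then
$$\E|Q\xi|^2=\sum_iQ_{ii}\,\E\xi_i^2/v_i\le\beta t ,$$
where $i$ runs over all coordinates. Therefore $\E\|x\|_X\preceq t^{1/q_1}+M^\Gamma\sqrt{\beta t}\preceq s^\Gamma t^{1/2}$. Given the moduli of the coordinates of $\xi$, the average of $x_i\,{\rm sign}\,\xi_i$ over the signs is $(1-Q_{ii})|\xi_i|$. Convexity and Lemma \ref{test} give $\E\|\sigma_jx_j\|_{p_2}\succeq\gamma$ on each chosen level. Hence $\E\|Dx\|_Y\succeq\gamma t^{1/q_2}$, and \eqref{claim} follows.

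\step2 The case $2<\rho=p_1<\infty$. Now $D$ is a multiple of the identity on $nM$ coordinates. Write $E=\{x:\sum_ix_ib_i=0\}$ with $b_i\in\mathbb C^k$, and let $\epsilon=\beta/20$. For $z>0$ minimize
$$\log\det\Sigma-\epsilon\sum_i\log v_i,\qquad\Sigma=z\,{\rm id}+\sum_iv_ib_ib_i^*,$$
over $0<v_i\le1$. The minimum is attained, since the function tends to infinity when some $v_i\to0$. Let $U$ be the matrix with columns $u_i=\sqrt{v_i}\,\Sigma^{-1/2}b_i$. Then $\|U\|\le1$ and $\sum\|u_i\|_2^2\le k$. Differentiation in $\log v_i$ gives $\|u_i\|_2^2\le\epsilon$, with equality if $v_i<1$. So the set $I_0=\{i:v_i=1\}$ misses at most $k/\epsilon\le nM/4$ coordinates.

For $\xi$ supported in $I_0$ put $(Q\xi)_i=\sqrt{v_i}\,u_i^*U\xi$. Then $\sum_i(\xi-Q\xi)_ib_i=z\Sigma^{-1/2}U\xi$ has norm at most $\sqrt z\|\xi\|_2$. Let $z\to0$ along a sequence for which $I_0$ is fixed and $u_i,v_i$ converge. The bounds on $U$ and $u_i$ persist, and in the limit $\xi-Q\xi\in E$.

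At least $M/2$ levels have at least $n/2$ coordinates in $I_0$. On these coordinates of such a level $j$, the squared Hilbert--Schmidt norm of $U$ is at most $\epsilon n$. Hence they carry a subspace $F_j$ with $\dim F_j\ge n/4$ and $\|U|_{F_j}\|^2\le4\epsilon$. Let $g_j$ be standard Gaussian in $F_j$, and let $\chi_j\in\{0,1\}$ have mean $t/M$, all independent. Put $\xi=\sum\chi_jg_j$ and $x=\xi-Q\xi$.

If $P_j$ is the orthogonal projection onto $F_j$, then $V_{ij}:=\E|(Qg_j)_i|^2\le\|P_jU^*u_i\|_2^2$. Thus $V_{ij}\le4\epsilon^2$ and $\sum_jV_{ij}\le\epsilon$. Rosenthal's inequality and \eqref{rel} give
$$\E|(Q\xi)_i|^\rho\preceq\E\Big(\sum_j\chi_jV_{ij}\Big)^{\rho/2}\preceq\Big(\frac{\beta t}M\Big)^{\rho/2}+\frac tM\beta^{\rho-1}\preceq\frac tM\beta^{\rho-1}.$$
It follows that
$$\E\|x\|_X\preceq t^{1/q_1}n^{1/\rho}+M^\Gamma(nt)^{1/\rho}\beta^{1/\rho'}\preceq s^\Gamma(nt)^{1/\rho}.$$
At least $n/8$ coordinates of $g_j$ have variance at least $1/8$. If $\chi_j=1$, the corresponding coordinates of $x$ are, given $\chi$, Gaussian with standard deviation at least $8^{-1/2}-2\epsilon>1/4$. Since $\sum\chi_j$ is binomial with mean at least $t/2$, we obtain
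$$\E\|x\|_Y\succeq n^{1/p_2}\,\E\|\chi\|_{q_2}\succeq n^{1/p_2}t^{1/q_2}.$$
This proves \eqref{claim}.

\step3 The case $\rho=p_1=\infty$. The real vectors of $E$ form the kernel of a surjection $A:\R^{nM}\to\R^{k'}$, where $k'\le2k$ and we may assume $k'\ge1$. For a set $J$ of levels let $Z_J$ be the image of the cube $[-1,1]^{n\#J}$ supported on these levels. Let $Z$ be the image of the whole cube.

By the Brunn--Minkowski inequality, $u\mapsto\log{\rm vol}(Z+uZ_J)$ is concave for $u\ge0$. By the linearity of mixed volumes, its derivative at $0$ is additive in $J$, and it equals $k'$ for the set of all levels. So some $J$ with $\#J=t$ satisfies
$${\rm vol}\big(Z+\tfrac2\beta Z_J\big)\le e^{4kt/(\beta M)}\,{\rm vol}\,Z\le e^{tn/20}\,{\rm vol}\,Z .$$
This body contains the $2^{tn}$ translates $Z+\frac2\beta A\xi$, where $\xi$ is a sign vector on the levels in $J$. Some point lies in at least $2^{tn}e^{-tn/20}$ of them. A Hamming ball of radius $tn/4$ has at most $2^{tn}e^{-tn/8}$ elements. Hence there are $\xi,\xi'$ which differ in at least $tn/4$ places and satisfy $A(\xi-\xi')=Ay$ with $\|y\|_\infty\le\beta$.

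The vector $x=\xi-\xi'-y$ lies in $E$. On at least $t/8$ levels it has at least $n/8$ entries of modulus at least $1$. Also $\|x\|_X\le2t^{1/q_1}+\beta M^{1/q_1}\le3s^\Gamma$. This proves \eqref{claim}.

\step4 The case $q_1>\rho$. Here $\beta=1$ and $s^{-\eta}\le\max(1,M^{-\Delta})$. The bound $\|D|_E\|\succeq\gamma$ follows from the case $q_1=\rho$. It remains to prove $\|D|_E\|\succeq M^{-\Delta}\gamma$. For $\rho>2$ we use the vector of Step 3 with $\beta=1$ and $t=\lceil M/2\rceil$, whose entries are bounded by $3$.

Let $\rho=2$. Step 1 with $t=1$ works on any set of at least $M/2$ levels. After choosing a realization and normalizing, it gives a level $l$ and a vector $x\in E\cap\mathcal H$, supported on that set, with
$$\|x_l\|_{p_1}\le1,\qquad\sum_{j\ne l}|x_j|^2\le1,\qquad\|\sigma_lx_l\|_{p_2}\succeq\gamma .$$
We build $y\in E\cap\mathcal H$ in $\lceil M/4\rceil$ rounds, starting from $y=0$. After $i$ rounds, $i$ levels will be finished, and the sum of $|y_j|^2$ over the other levels will be at most $i$.

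If $i<M/4$, at least $M-2i\ge M/2$ unfinished levels have $|y_j|\le1$. Take $x$ and $l$ for this set of levels. Choose $\zeta\in\mathbb C$ with $|\zeta|=1$ and ${\rm Re}\,\zeta\sum_{j\ne l}\langle x_j,y_j\rangle=0$. Replacing $\zeta$ by $-\zeta$ if necessary, we also have $\|\sigma_l(y_l+\zeta x_l)\|_{p_2}\ge\|\sigma_lx_l\|_{p_2}$. Replace $y$ by $y+\zeta x$ and declare $l$ finished. The sum over the unfinished levels grows by at most $1$.

A level is changed only while it is unfinished and $|y_j|\le1$. So in the end $\|y_j\|_{p_1}\preceq1$ for all $j$, and $\|\sigma_jy_j\|_{p_2}\succeq\gamma$ on at least $M/4$ levels. The proof is complete.
\end{proof}

\subsection{Estimates from above}
For dyadic $n$ we define seminorms $[x]_{j,n}\preceq\|x\|_{p_1}$ on $\ell_{p_1}$, with kernels of codimension $O(n)$, such that for every dyadic $n_1\ge2$
\begin{equation}\label{dec}
\|\sigma_jx\|_{p_2}\preceq\sum_{n<n_1}\tilde\gamma_j(n)[x]_{j,n}+\tilde\gamma_j(n_1)\|x\|_{p_1}.
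\end{equation}
Here $\tilde\gamma_j=\gamma_j$ unless $1=p_1<p_2$.

If $\rho>2$, let $I_1=[1,4)$, $I_n=[2n,4n)$ for $n\ge2$, and $[x]_{j,n}=n^{-1/p^*}\|x1_{I_n}\|_{p_2}$. Then \eqref{dec} holds because $n^{1/p^*}\sigma_{j,i}\le\gamma_j(n)$ on $I_n$.

If $\rho=2$, we take decreasing subspaces $E_{j,n}$ of codimension $O(n)$, with $E_{j,1}=\ell_{p_1}$, on which $\|\sigma_jx\|_{p_2}\preceq\tilde\gamma_j(n)\|x\|_{p_1}$. Put $[x]_{j,n}={\rm dist}(x,E_{j,2n})$. If $x^{(n)}\in E_{j,n}$ is a nearest point to $x$ up to a factor $2$, then $x^{(n)}-x^{(2n)}\in E_{j,n}$ has norm at most $4[x]_{j,n}$. This gives \eqref{dec}. In case (R) we let $E_{j,n}=\{x:x_i=0\text{ for }i<n\}$. In case (K) with $p_1>1$ we intersect the subspaces given by Lemma \ref{one}.

For $1=p_1<p_2$ we may assume $\epsilon\le\delta/(2d)$ in \eqref{grow}. Require $x_i=0$ for $i<n$, and on each block $[2^ln,2^{l+1}n)$ apply Lemma \ref{tools}$(v)$ with $k=\lceil2^{-\epsilon l}n\rceil$. Together with H\"older's inequality this yields subspaces independent of $j$, with
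$$\tilde\gamma_j(n)=n^{-\theta/2}\sup_{i\ge n}(i/n)^\epsilon\sigma_{j,i}.$$
Let $j_0$ be minimal with $2^{j_0d}\ge n$. By \eqref{grow}, $\tilde\gamma_j(n)\preceq\gamma_j(n)$ for $j\le j_0$, and $\tilde\gamma_j(n)\preceq\gamma_{\lceil(j+j_0)/2\rceil}(n)$ for $j>j_0$. So in every case
\begin{equation}\label{til}
\tilde\gamma^*_{2M-1}(n)\preceq\gamma_M^*(n).
\end{equation}

When $\eta>0$ it pays to impose linear conditions which couple the levels. The next lemma adapts the expander argument of sparse recovery \cite{BGI}.

\begin{lemma}\label{exp}
Let $t\le M$ and $L\ge20\log(eM/t)$ be positive integers. There are $L^2t$ subsets of $\{1,\dots,M\}$ with the following property. If vectors $x_1,\dots,x_M$ of a normed space add up to zero over each subset, and $z_j=\|x_j\|$, then
$$z_t^*\le\frac{20}{Lt}\sum_{u=1}^Mz_u^*\log\frac{eM}u .$$
\end{lemma}
\begin{proof}
The subsets are the fibres of independent uniformly random maps $h_1,\dots,h_L$ from $\{1,\dots,M\}$ to $\{1,\dots,Lt\}$. Let $\#S=t$. For $j\notin S$ let $\deg_Sj$ be the number of $l$ with $h_l(j)\in h_l(S)$. For $j\in S$ use $S\cap[1,j)$ in place of $S$. Reveal first the values on $S$, in increasing order, and then the others. Each of these events has conditional probability at most $1/L$. Hence $\E\exp\sum_{j\in T}\deg_Sj\le e^{2u}$ if $\#T=u$. For $u\ge t$ there are at most $(eM/u)^{2u}$ pairs $(S,T)$. So, outside an event of probability at most $\sum_{u\ge1}e^{-u}<1$,
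\begin{equation}\label{deg}
\sum_{j\in T}\deg_Sj\le5u\log(eM/u)\qquad\text{whenever }\#S=t\le u=\#T .
\end{equation}

Fix such maps, and let $S$ carry the $t$ largest $z_j$. By \eqref{deg} with $T=S$, there are at least $Lt-10t\log(eM/t)\ge Lt/2$ pairs $(j,l)$ for which $j$ is the only element of $S$ in its fibre under $h_l$. The other vectors of that fibre add up to $-x_j$. Summing over these pairs gives
$$\tfrac12Lt\,z_t^*\le\sum_{j\notin S}z_j\deg_Sj .$$
By \eqref{deg}, the $t$ largest degrees contribute at most $Lt\,z_t^*/4$, and the $u$th largest degree is at most $5\log(eM/u)$ for $u>t$. The rearrangement inequality gives the claim.
\end{proof}

The following set of indices needs separate mention:
\begin{equation}\label{exc}
\big(p_1=1\ \text{ or }\ 2<p_1\le p_2\big)\qquad\text{and}\qquad\big(q_1=1\ \text{ or }\ q_2=2\big).
\end{equation}

\begin{prop}\label{up}
Let $\eta>0$, $1\le s\le M$ and $H=M^{1-\nu}s^\nu$. Let $J$ be a set of at most $M$ levels, and let $n\ge M^{C_0}$ be dyadic, where $C_0$ is a suitable constant. Then there is a subspace of $X$ of codimension $O(nH)$ on which
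$$\big\|([x_j]_{j,n})_{j\in J}\big\|_{q_2}\preceq s^{-\eta}\|x\|_X .$$
In the case \eqref{exc}, both bounds are to be multiplied by $\log^3(eM)$.
\end{prop}

The range of Step 2 below contains, in dual form, the exceptional case of \cite{MR25}. There designs were used to gain some power of $M$. We obtain the sharp power by taking a minimum over several independent partitions, as in the count-min sketch \cite{CM}.

\begin{proof}
Note that $1\le H\le M$ and $M^{1/q_1'}H^{-1/\rho'}=s^{-\Gamma}$. In Steps 1 and 2 we bound the $\ell_\rho$-norm of $([x_j]_{j,n})_{j\in J}$ by $Cs^{-\Gamma}\|x\|_X$. This suffices if $q_2\ge\rho$. If $q_1<q_2<\rho$, we interpolate with the trivial bound for the $\ell_{q_1}$-norm.

\step1 The case $1<p_1\le2$. Let $p=p_1'$. Apply Lemma \ref{tools}$(iv)$ to the annihilator of $E_{j,2n}$ in $\ell_p$, whose dimension is $N\preceq n$. Then $\|F\|_p^p=N$. For $f=\sum y_lf_l$, the pointwise bound $|f|\le\|y\|_2F$ and H\"older's inequality give
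$$\|f\|_p\le\|y\|_2\le N^{1/2-1/p}\|f\|_p .$$
So $U_jx=N^{1/2-1/p}(f_l(x))_l$ satisfies $[x]_{j,n}\le\|U_jx\|_2$ and $\|U_j\|\le N^{1/2-1/p}$. By Lemma \ref{tools}$(iii)$ and $n\ge M$, the direct sum $U$ of the $U_j$ has $\ell(U^*)\preceq M^{1/q_1'}\sqrt n$. Apply Lemma \ref{tools}$(i)$ with $k=\lceil nH\rceil$.

\step2 The case $\rho=p_1>2$. Regard $x$ as a matrix on $J\times I_n$. It is enough to achieve
\begin{equation}\label{hash}
\|x\|_{\ell_\rho(\ell_{p_2})}\preceq n^{1/p^*}H^{-1/\rho'}\|x\|_{\ell_1(\ell_\rho)} .
\end{equation}
Take a dyadic $h\in(H,2H]$, and embed $J$ in a vector space $V$ over the field with $h$ elements, where $\#V\le hM\le2M^2$. Let $L=\lceil p^*/\rho'\rceil$ and $C_0\ge2L$. Add $O(n)$ zero columns so that the number of columns is a multiple of $(\#V)^L$. Assign to the columns $L$-tuples $(f_1,\dots,f_L)$ of linear forms on $V$, each tuple equally often. In each column we require that the entries add up to zero over every fibre of every $f_l$. These are $O(nH)$ conditions.

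Let $z_j=\|x_j\|_\rho$ and assume $\sum z_j=1$. With the convention $0/0=0$, the matrix $y_{j,i}=|x_{j,i}|/z_j^{1/\rho'}$ has $\|y\|_\rho\le1$. Let $W_l(j,i)$ be the sum of $z_{j'}$ over the $j'\ne j$ with $f_l(j')=f_l(j)$ in column $i$. If $B$ is a fibre of $f_l$ in that column and $j\in B$, then
$$\sum_{j'\in B}|x_{j',i}|\le2\sum_{j'\in B\setminus\{j\}}|x_{j',i}|\le2\,W_l(j,i)^{1/\rho'}\|y|_B\|_\rho .$$
Using this for the $j\in B$ with the smallest $W_l(j,i)$, we get $\sum_{j\in B}|x_{j,i}|/W_l(j,i)^{1/\rho'}\le2\|y|_B\|_\rho$. Hence $\|x/W_l^{1/\rho'}\|_\rho\le2$, and $W=\min_lW_l$ satisfies $\|x/W^{1/\rho'}\|_\rho\le2L$.

For fixed $j$ and uniformly random $i$, the variables $W_1,\dots,W_L$ are independent with means at most $1/h$. So $\E W^L\le\E\prod_lW_l\le h^{-L}$, and $\|W(j,\cdot)^{1/\rho'}\|_{p^*}\preceq n^{1/p^*}h^{-1/\rho'}$. H\"older's inequality on each level gives \eqref{hash}.

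\step3 The case $p_1=1$ or $2<p_1\le p_2$. Now $E_{j,2n}$ does not depend on $j$. We apply Lemma \ref{exp} in the quotient by this subspace, so that each subset costs $O(n)$ conditions. Let $\|x\|_X\le1$ and $z_j=[x_j]_{j,n}$. With $t$ dyadic,
\begin{equation}\label{ste}
\|z\|_{q_2}\preceq\sum_{t\le s}t^{1/q_2}z_t^*+s^{-\Delta}.
\end{equation}

Suppose first that $q_1>1$ and $q_2\ne2$. Fix a positive $\epsilon<\min(1/q_1',|1/q_2-1/2|)$. For each dyadic $t\le s$ take
$$L_t=\big\lceil C\zeta_t\sqrt{H/t}\,\big\rceil,\qquad\zeta_t=t^{-\epsilon}+(t/s)^\epsilon .$$
This is admissible for large $C$, because $\zeta_t\sqrt{H/t}\ge(M/t)^{1/q_1'-\epsilon}$. We have $\sum_tL_t^2t\preceq H$. Lemma \ref{exp} and H\"older's inequality give
$$z_t^*\preceq M^{1/q_1'}/(L_tt)\preceq s^{-\Gamma}t^{-1/2}/\zeta_t .$$
So \eqref{ste} is $O(s^{-\Gamma}\max(1,s^{1/q_2-1/2}))=O(s^{-\eta})$.

In the case \eqref{exc} take $L_t=\lceil20\log(eM)\sqrt{H/t}\,\rceil$. Then $\sum_tL_t^2t\preceq H\log^3(eM)$ and $z_t^*\preceq s^{-\Gamma}t^{-1/2}$, so \eqref{ste} is $O(s^{-\eta}\log(eM))$.
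\end{proof}

\subsection{Proofs of main assertions}
\emph{Proof of Theorem \ref{gn}.} $(i)$ The lower bound follows from Proposition \ref{low} with $n=\lceil80kM^{\nu-1}s^{-\nu}\rceil$ and from \eqref{dbl2}.

By \eqref{dbl2}, $\Phi(k)\succeq k^{-A}$ for some $A\ge1$. The $j$th level of $D$ has norm $2^{-j(\delta-d/p^*)}\|\tau\|_{p^*}$. So for a suitable $m\sim\log k$ the levels $j\ge m$ contribute $O(k^{-A})$, and we discard them. Take a dyadic $n_1\in[k,2k)$, and from now on read $[\,\cdot\,]_{j,n_1}$ as $\|\cdot\|_{p_1}$.

For each dyadic $n\le n_1$, order the levels $j<m$ by decreasing $\tilde\gamma_j(n)$. For dyadic $M\le m$ let $J_{n,M}$ consist of the levels in positions $2M-1,\dots,4M-2$. By \eqref{dec} and \eqref{til},
\begin{equation}\label{sum}
\|Dx\|_Y\preceq\sum_{M\le m}\sum_{n\le n_1}\gamma_M^*(n)S_{n,M}(x),\qquad S_{n,M}(x)=\big\|([x_j]_{j,n})_{j\in J_{n,M}}\big\|_{q_2}.
\end{equation}
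Let $\|x\|_X\le1$. We treat the terms as follows.
\begin{enumerate}
\item[(a)] If $n<k/M$, we make $S_{n,M}$ vanish. For each $M$ this costs $O(k)$ conditions in total.
\item[(b)] If $\eta\le0$ and $n\ge k/M$, we use $S_{n,M}\preceq M^{-\eta}$.
\item[(c)] If $\eta>0$ and $n\ge kM^{\nu-1}$, we use $S_{n,M}\preceq1$.
\item[(d)] Otherwise $\eta>0$ and $n=kM^{\nu-1}s^{-\nu}$ for some $s\in(1,M]$. For large $k$ we have $n\ge k/m\ge M^{C_0}$, and we apply Proposition \ref{up} to both halves of $J_{n,M}$.
\end{enumerate}
There are $O(\log^2m)$ terms of types (b)--(d). Each costs $O(k\log^3m)$ conditions, and by \eqref{Phi} each is $O(\Phi(k)\log^3m)$. So $D$ has norm $O(\Phi(k)\log^5m)$ on a subspace of codimension $O(k\log^5m)$. By \eqref{dbl2}, this proves $(i)$.

$(ii)$ By \eqref{dbl}, $\gamma(\tau,2n)\sim\gamma(\tau,n)$. The lower bound is Proposition \ref{low} for the level $0$. For the upper bound note that $\sigma_j\preceq2^{-j(\delta-ad)}\tau$. So on the $j$th level we may use $E_{0,n}$ if $\rho=2$, or Lemma \ref{one} for $\tau$ in general, with $n\sim k/(j+1)^2$. The levels with $(j+1)^2>k$ are discarded. The total error is at most a constant times $\sum_j2^{-j(\delta-ad)}(j+1)^C\gamma(\tau,k)$.

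$(iii)$ Here $D$ is the diagonal operator from $\ell_{p_1}$ to $\ell_{p_2}$ given by $\sigma^*$, and $\sigma^*_{2^di}\ge2^{-\delta}\sigma_i^*$. Apply \eqref{dbl}, Lemma \ref{one} and Proposition \ref{low} with $M=1$.\qed

\medskip\noindent\emph{Proof of Theorem \ref{kn}.} The operator $D$ is the norm limit of its finite sections. Apply $d_k(T)=c_k(T^*)$ to these sections.\qed

\medskip\noindent\emph{Proof of Theorem \ref{an}.} The lower bounds follow from $a_k\ge c_k$. In $(ii)$ and $(iii)$ we use the second half of Lemma \ref{one}. For $(i)$, let $A_{j,n}$ be the approximants which that lemma gives on the $j$th level, with $A_{j,1}=0$. Then $A_{j,2n}-A_{j,n}$ has rank $O(n)$ and norm $O(\gamma_j(n))$. These operators replace the seminorms in \eqref{dec}. For $\eta\le0$ only the types (a) and (b) occur, and we take the sum of the operators of type (a) as the approximant. The dual form follows from $a_k(T)=a_k(T^*)$.\qed

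\section{Widths for weights of typical types}
\subsection{Polynomial weights}
Let $w_\alpha(x)=(1+|x|^2)^{\alpha/2}$ and $\mu=\min(\alpha,\delta)>d/p^*$. We call the parameters \emph{critical} if (K) holds and $\mu=d/r$. Put
$$\varkappa=\begin{cases}\frac\mu d-\frac1{p^*}&\text{in case (R)},\\[3pt]\min\big\{\frac\mu d+\frac\theta2-\frac1r,\ \frac{\mu p_1'}{2d}\big\}&\text{in case (K)},\end{cases}\qquad\qquad\lambda=\varkappa-\min(\eta,\nu\varkappa)\ge0 .$$
For non-critical parameters with $\alpha\ne\delta$ it is known that $c_k\sim k^{-\varkappa}$, see \cite{ZF}. The next theorem covers all other cases.

\begin{theorem}\label{poly}
Let $w=w_\alpha$.
\begin{enumerate}
\item[$(i)$] If $\alpha=\delta$ and the parameters are not critical, then
$$c_k\sim k^{-\varkappa}(\log k)^\lambda,$$
except that only $\approx$ is claimed when $\eta>0$ and either $\eta=\nu\varkappa$ or \eqref{exc} holds.
\item[$(ii)$] If the parameters are critical, then
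$$c_k\sim k^{-\theta/2}\begin{cases}(\log k)^{1/r}&\text{if }\alpha<\delta,\\(\log k)^{\lambda+1/r}&\text{if }\alpha=\delta,\\(\log k)^\lambda&\text{if }\alpha>\delta.\end{cases}$$
\end{enumerate}
The same holds for $a_k$ if $\eta\le0$ and either $p_2\le p_1$ or $p_1'<p_2$. The dual forms hold for $d_k$ and $a_k$, respectively.
\end{theorem}

The last line of $(ii)$ is the case of a bounded domain. There the assertion on $a_k$ is Guo's \cite{Guo}, and for $p_2\ge2$ the assertion on $c_k$ overlaps with \cite{Ma,Guo}.

\begin{proof}
Part $(i)$ is the case $b=0$ of Theorem \ref{pert} below. The first line of $(ii)$ follows from Theorem \ref{gn}$(ii)$, since $\tau_i\sim i^{-1/r}$. So let $\delta=d/r\le\alpha$. Then $p_1>1$ and $\varkappa=\theta/2$. Put $R=1$ if $\alpha>\delta$ and $R=(\log k)^{1/r}$ if $\alpha=\delta$.

For $\sqrt k\le n\le k$ we have $\gamma_j(n)\succeq Rn^{-\varkappa}$ on at least $c\log k$ levels. These are the levels with $2n\le2^{jd}\le n^{p_1'/2}$ if $\alpha>\delta$, and those with $2^{jd}\le n$ if $\alpha=\delta$. Taking $M\sim\log k$ and $s\in\{1,M\}$ in \eqref{Phi} gives the lower bound.

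For the upper bound note that $\sigma_{j,i}\preceq i^{-1/r}$. So it suffices to treat the coordinates with $j<m\sim\log k$ and $k/m<i\le k^A$, for a large constant $A$. On them $\|\sigma_j\|_r\preceq R$. If $\eta\le0$, apply Lemma \ref{one} with $n\sim k/m$ on each level. The error is $O(R(k/m)^{-\varkappa}m^{-\eta})$, and this also covers $a_k$.

If $\eta>0$, then $q_1<2$. Put $\omega=\sigma^{1/\theta}$ on the remaining coordinates. By Lemma \ref{tools}$(i),(iii)$, we have $\|\omega x\|_2\preceq k^{-1/2}m^{1/q_1'}R^{1/\theta}\|x\|_X$ on a subspace of codimension less than $k$. Let $1/q=1/q_1-\theta\Gamma$. By \eqref{hol} and H\"older's inequality,
$$\|Dx\|_{\ell_q(\ell_{p_2})}\preceq Rk^{-\theta/2}m^{\theta/q_1'}\|x\|_X .$$
Passing from $q$ to $q_2$ costs a factor $m^{(\theta\Gamma-\Delta)_+}$, and $\theta/q_1'+(\theta\Gamma-\Delta)_+=\lambda$.
\end{proof}

For $p_1\le2\le p_2$ we can treat the approximation numbers with all fine indices.

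\begin{theorem}\label{polya}
Let $w=w_\delta$, $1<p_1\le2$, $p_1'\le p_2$ and $\delta\ne d/p_1'$. Put $\Gamma^*=(1/2-1/q_2)_+$. Let $\bar\eta=\eta$ if $p_1'<p_2$, and $\bar\eta=\min(\eta,\Gamma^*)$ if $p_1'=p_2$. Then
$$a_k\sim k^{-\varkappa}(\log k)^{\varkappa-\min(\bar\eta,\,2\varkappa\bar\eta_+)} .$$
The dual form holds as well.
\end{theorem}
\begin{proof}
Write $t=p_1'$, and note that $\varkappa>1/2$ exactly when $\delta>d/t$.

\step1 The upper bound. Keep $m\sim\log k$ levels. For $N\ge k/m$ and $K\in\N$ we claim that
\begin{equation}\label{lin}
a_K\big({\rm id}:\ell_{q_1}^m(\ell_{p_1}^N)\to\ell_{q_2}^m(\ell_{p_2}^N)\big)\preceq\min\big\{m^{(-\bar\eta)_+},\ N^{1/t}(m/K)^{1/2}m^{-\bar\eta}\big\}.
\end{equation}
The first term is the norm. For $\bar\eta\le0$ the second follows from Lemma \ref{tools}$(v)$ on each level. For $\bar\eta>0$ we factor through $\ell_2^{mN}$. Let $u=\min(p_2,t+1)$, $e_1=K^{-1/2}N^{1/t}m^{1/q_1'}$ and $e_2=K^{-1/2}N^{1/u}m^{1/q_2}$. Lemma \ref{tools}$(ii),(iii)$ gives the bound $e_1m^{(1/q_2-1/2)_+}+e_2+e_1e_2$. The first two summands are dominated by the second term in \eqref{lin}. So is the third whenever that term is at most $1$.

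We have $\sigma_{j,i}\preceq i^{-\delta/d}$. Reproduce the coordinates $i\le2k/m$, and split the others into dyadic blocks $i\sim N$. Let $N_*=k/m$ if $\delta>d/t$, and $N_*=(k/m)^{t/2}m^{t\bar\eta_+}$ otherwise. Use \eqref{lin} with $K=\lceil k\min(N/N_*,N_*/N)^\epsilon\rceil$ and a small $\epsilon$. The total rank is $O(k)$. The error bounds decrease geometrically away from $N_*$, where they have the asserted order.

\step2 The lower bound. Theorem \ref{poly}$(i)$ gives it with the logarithmic exponent $\varkappa-\min(\eta,2\varkappa\Gamma)$. If $t=p_2$, the dual form gives the same with $\Gamma^*$ in place of $\Gamma$, also in the definition of $\eta$. This settles all cases except $\varkappa<1/2$, $q_1<q_2<2$, $\bar\eta=\Delta$.

In that case take the $M\sim\log k$ levels with $2^{jd}\le\sqrt k$, and the first $N=\lceil16(k/M)^{t/2}M^{t\Delta}\rceil$ coordinates of each. There $\sigma_{j,i}\succeq N^{-\delta/d}$, which is the asserted order. So it suffices to show that $A={\rm id}-B$ has norm at least $1/4$ on this block whenever ${\rm rank}\,B<k$.

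We may assume $\|A\|\le1/2$. Then $|{\rm tr}\,B|\ge MN/2$. As $MN\ge16k$, the Hilbert--Schmidt norm of $A$ is at least $MN/(2\sqrt k)-\sqrt{MN}\ge MN/(4\sqrt k)$. By averaging, some $y$ with a single entry $\pm1$ on each level satisfies
$$\frac{M\sqrt N}{4\sqrt k}\le\|A^*y\|_2\le M^{1/2-1/q_1'}N^{1/2-1/t}\|A\|\,M^{1/q_2'} .$$
Hence $\|A\|\ge\frac14N^{1/t}(M/k)^{1/2}M^{-\Delta}\ge\frac14$.
\end{proof}

\subsection{Small perturbations of polynomial weights}
We now turn to the question raised in \cite{ZF}. Let $\psi$ be positive, continuous and slowly varying on $[1,\infty)$. Take $\varkappa$ and $\lambda$ with $\mu=\delta$. Let $j(n)$ be the integer part of $\frac{p_1'}{2d}\log_2n$ if (K) holds and $\delta<d/r$, and of $\frac1d\log_2n$ otherwise. Let $\psi_M(n)$ be the $M$th largest of the numbers $1/\psi(2^i)$, $0\le i\le j(n)$, and $0$ if there are fewer than $M$ of them.

\begin{theorem}\label{pert}
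Let $w\in\mathcal W_1$ with $w(x)\sim|x|^\delta\psi(|x|)$ for $|x|\ge1$, and let the parameters be non-critical.
\begin{enumerate}
\item[$(i)$] We have $c_k\approx\sup_{1\le s\le M}s^{-\eta}n^{-\varkappa}\psi_M(n)$, where $n=\lceil kM^{\nu-1}s^{-\nu}\rceil$.
\item[$(ii)$] If $\psi(t)=(1+\log t)^b$ with $b\in\R$, then
$$c_k\sim k^{-\varkappa}(\log k)^{(\lambda-b)_+},$$
except that only $\approx$ is claimed when $b=\lambda>0$, and when $\eta>0$ and either $\eta=\nu\varkappa$ or \eqref{exc} holds.
\end{enumerate}
The last two sentences of Theorem \ref{poly} apply here too.
\end{theorem}
\begin{proof}
$(i)$ We have $\sigma_{j,i}\sim i^{-\delta/d}/\psi(2^{-j}i^{1/d})$ for $i\ge2^{jd}$, and $\sigma_{j,i}\sim2^{-j\delta}$ otherwise. Since $\psi$ varies more slowly than any power and the parameters are not critical, the dyadic pieces of the sums in \eqref{gam} are dominated by geometric series. This gives, for some $\epsilon>0$,
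\begin{equation}\label{rows}
\gamma_j(n)\sim\frac{n^{-\varkappa}}{\psi(2^{j(n)-j})}\quad(j\le j(n)),\qquad\gamma_j(n)\preceq n^{-\varkappa}2^{-\epsilon(j-j(n))}\quad(j>j(n)).
\end{equation}
Hence $\psi_M(n)\preceq n^\varkappa\gamma_M^*(n)\preceq\psi_{\lceil M/2\rceil}(n)+2^{-\epsilon M/2}$. The last term contributes $O(k^{-\varkappa})$ to $\Phi(k)$, which is absorbed by the term $M=1$. In the other term we replace $(M,s)$ by $(\lceil M/2\rceil,\max(1,s/2))$ and use that $\psi_M(n)$ is non-decreasing in $n$. So Theorem \ref{gn}$(i)$ gives the claim.

$(ii)$ The relation $\approx$ follows from $(i)$, since $\max_{1\le s\le M}s^{-\eta}(M^{1-\nu}s^\nu)^\varkappa=M^\lambda$. To remove the iterated logarithm we return to \eqref{sum}. Fix $M\le m$ and $K\in[\sqrt k,k]$. We claim that $O(K)$ conditions suffice for
\begin{equation}\label{fix}
\sum_{n\le n_1}n^{-\varkappa}S_{n,M}(x)\preceq K^{-\varkappa}M^\lambda\|x\|_X .
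\end{equation}
Use the types (a)--(d) with $K$ in place of $k$. The terms of types (b) and (c) form geometric series of the required size. In type (d) the numbers $s$ form a geometric progression in $(1,M]$. We apply Proposition \ref{up} with some $s'\le s$ in place of $s$, or the trivial bound if $s'<1$. This costs $O(K(s'/s)^\nu)$ conditions and leaves the term
$$K^{-\varkappa}M^{\varkappa(1-\nu)}s^{\nu\varkappa}(s')^{-\eta}.$$
Take $s'=s^{1-\epsilon}$ if $\nu\varkappa<\eta$, and $s'=s(s/M)^\epsilon$ if $\nu\varkappa>\eta$. For small $\epsilon$ both the costs and the terms form geometric series, and \eqref{fix} follows.

If $b\le0$, then $\tilde\gamma_j(n)\preceq n^{-\varkappa}m^{-b}$ for all $j$ and all $n\le n_1$. We treat all $m$ levels as one group and use \eqref{fix} with $M=m$ and $K=k$.

If $b>0$, then \eqref{rows} gives $\gamma_M^*(n)\preceq n^{-\varkappa}M^{-b}$. We use \eqref{fix} with $K=\frac k2(M^{-\epsilon}+(M/m)^\epsilon)$ for each dyadic $M\le m$. The total cost is $O(k)$. For $b\ne\lambda$ and small $\epsilon$, the error is at most a constant times
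$$k^{-\varkappa}\sum_MM^{\lambda-b}\min(M,m/M)^{\epsilon\varkappa}\preceq k^{-\varkappa}m^{(\lambda-b)_+}.$$

The statements on $d_k$ and $a_k$ follow as in the proofs of Theorems \ref{kn} and \ref{an}.
\end{proof}

\begin{re}
Iterated logarithms do occur. Let $p_1=p_2=q_1=q_2=2$ and $b=\lambda=\delta/d$. For small $y$, the number of entries $\sigma_{j,i}>y$ is of order $y^{-d/\delta}\log\log(1/y)$. Hence $c_k\sim(k^{-1}\log\log k)^{\delta/d}$, whereas $\Phi(k)\sim k^{-\delta/d}$. So $\approx$ cannot be replaced by $\sim$ in Theorem \ref{gn}$(i)$.
\end{re}

\begin{re}\label{open}
Three matters are not settled here.
\begin{enumerate}
\item[$(i)$] Where only $\approx$ is stated, the exact factor is not determined.
\item[$(ii)$] The approximation numbers are determined only under the hypotheses stated above. For $w_\delta$ with non-critical parameters and $(p_1,p_2)\ne(1,\infty)$, these include all $q_2\le q_1$, but only part of the range $q_1<q_2$.
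\item[$(iii)$] Unlike \cite{ZF}, we do not treat indices below $1$ or Triebel--Lizorkin spaces.
\end{enumerate}
\end{re}

\end{document}
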